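\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nj}{\mathcal{N}_J}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}\,}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Property}{Property}
\newtheorem{Proposition}{Proposition}
\newtheorem{Example}{Example}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\title{On the growth of the polar multiplicities of a cone
\footnotetext{\noindent\begin{minipage}[t]{4.5in}{\small
2020 {\it Mathematics Subject Classification:\/} Primary 32S15; Secondary 14C17, 14J60, 32S25.\\
Key words and phrases: polar multiplicity, Segre class, Okounkov body, jacobian Newton diagram, Arnold exponent.}
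\end{minipage}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the polar multiplicities of an irreducible cone defined by equations of degree at most $d$ satisfy $(k+1)m_{k+1}\leq (m_1/m_0+k(d-1))\,m_k$. This is sharp and holds in every dimension, for arbitrary singularities. It follows from an extension of Bogomolov's inequality to all Segre classes of a globally generated bundle. For a class of hypersurface singularities we deduce Teissier's bound for the Arnold exponent, with the mean inclinations of the jacobian Newton diagrams in place of the biggest ones.
\end{abstract}

\section{Introduction}

\noindent Let $(X,0)\subset(\bC^n,0)$ be a reduced analytic germ of pure dimension $p+1$ and let $0\leq k\leq p$. Restrict a general linear map $\bC^n\to\bC^{p+2-k}$ to the smooth part of $X$. The closure of its critical locus is the {\em polar variety} of codimension $k$. The multiplicity $m_k$ of this variety at the origin is the $k$-th {\em polar multiplicity} of $X$ (see \cite{LT}).

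\medskip
\noindent For a plane branch $f=0$ the polar curve is described by Merle's theorem \cite{Merle}. It computes the {\em jacobian Newton diagram} $\Nj(\ell,f)$, that is, the Newton diagram of the discriminant of $(\ell,f)$ for a general linear form $\ell$. Garc\'{\i}a Barroso and Gwo\'zdziewicz \cite{GBG} do the same with approximate roots in place of $\ell$. In higher dimensions no such formulas are available, and one asks which inequalities govern the polar invariants.

\medskip
\noindent If $X$ is an irreducible cone, the Khovanskii--Teissier inequalities show that the sequence $(m_k)$ is log-concave (compare \cite{Huh}, \cite{Zak}). Hence $m_{k+1}\leq a\,m_k$, where $a=m_1/m_0$. Our main result (Theorem~\ref{main}) replaces the factor $a$ by
$$\frac{a+k(d-1)}{k+1},$$
where $d$ bounds the degrees of the equations of $X$. For quadrics this says that the polar multiplicities grow no faster than the Hilbert function of a polynomial ring in $a$ variables. The source of the improvement is an inequality between consecutive Segre classes of a vector bundle (Theorem~\ref{bundle}). For semistable bundles it is a higher-dimensional form of Bogomolov's inequality \cite{Bogomolov}.

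\medskip
\noindent Bounding sections by slopes on a complete intersection curve is the idea of the Le Potier--Simpson estimate (see Section 3.3 of \cite{HL}). Harder--Narasimhan filtrations are used in \cite{Chen} to compute volumes on projective bundles over curves, and Okounkov bodies are used in \cite{JL} to prove reverse Khovanskii--Teissier inequalities. We combine these ideas in order to control the quotient of two consecutive Segre numbers.

\medskip
\noindent Our motivation is Teissier's lower bound for the Arnold exponent, proposed in \cite{Teissier3} and proved by Dirks and Musta\c{t}\u{a} \cite{DM}. It involves the biggest inclinations of the jacobian Newton diagrams of the plane sections. One would like to use the mean inclinations instead. We do not achieve this for all isolated singularities. We prove it, in every dimension, for germs whose tangent cone has Morse--Bott singularities and whose next term is transverse to them (Theorem~\ref{arnold}).

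\section{Polar multiplicities, Segre classes and slopes}

\noindent Let $E$ be a vector bundle of rank $c$ on a complex projective variety $Y$. We write $\pi:\bP(E)\to Y$ for the bundle of one-dimensional quotients of $E$ and $\zeta$ for the class of $\cO_{\bP(E)}(1)$. The {\em Segre classes} of $E$ are $s_k(E)=\pi_*\zeta^{c-1+k}$. Equivalently $s(E)=1/c(E^*)$.

\medskip
\noindent Let $X\subset\bC^n$ be the cone over an irreducible variety $Z\subset\bP^{n-1}$ of dimension $p$ and codimension $c\geq1$. Let $Y$ be a resolution of the Nash blow-up of $Z$, and let $h$ be the pull-back of the hyperplane class. The tangent spaces of $X$ extend to a subbundle $T$ of $\cO_Y^n$, so we have an exact sequence of vector bundles
\begin{equation}\label{nash}
0\longrightarrow T\longrightarrow\cO_Y^n\longrightarrow E\longrightarrow0 .
\end{equation}
By \cite{Piene} and \cite{LT} the polar multiplicities of $X$ are
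\begin{equation}\label{piene}
m_k=c_k(T^*)\cdot h^{p-k}=s_k(E)\cdot h^{p-k},\qquad 0\leq k\leq p .
\end{equation}

\noindent Let $V$ be a vector bundle of rank $c$ on a smooth connected projective curve $C$. List the slopes $\mu_1\geq\dots\geq\mu_c$ of the quotients of its Harder--Narasimhan filtration, each repeated as many times as the rank of the quotient. Their sum is $\deg V$, and $\mu_{\max}(V):=\mu_1$ is the biggest slope of a non-zero subsheaf of $V$. We call a basis $e_1,\dots,e_c$ of a fibre $V_x$ {\em adapted} if the fibre of every term of the filtration is spanned by an initial segment of it.

\begin{Property}\label{HN}
Let $L$ be a line bundle on $C$ and let $L\to\Sym^NV$ be a morphism. In an adapted basis, the image of $L_x$ lies in the span of the monomials $e_1^{y_1}\cdots e_c^{y_c}$ with $\sum\mu_iy_i\geq\deg L$.
\end{Property}

\begin{proof}
The Harder--Narasimhan filtration induces a filtration of $\Sym^NV$ by total slope. The monomials in question span the fibre of one of its terms $F$. The bundle $\Sym^NV/F$ is a successive extension of tensor products of symmetric powers of semistable bundles. In characteristic zero these products are semistable (see Chapter 3 of \cite{HL}), and their slopes are smaller than $\deg L$. Hence the morphism $L\to\Sym^NV/F$ is zero.
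\end{proof}

\section{Okounkov bodies}

\noindent This section collects the convex geometry used in the proof.

\medskip
\noindent Let $P=P_0\supset P_1\supset\dots\supset P_e$ be a flag of smooth connected projective varieties with $\dim P_i=e-i$. To a non-zero section $\sigma$ of a line bundle on $P$ one attaches a vector $\nu(\sigma)\in\mathbf{Z}_{\geq0}^e$. Its first coordinate is the order of $\sigma$ along $P_1$. Then one divides $\sigma$ by the corresponding power of the equation of $P_1$, restricts the result to $P_1$ and continues. We have $\nu(\sigma\tau)=\nu(\sigma)+\nu(\tau)$.

\medskip
\noindent The {\em Okounkov body} $\Delta(L)$ of a $\mathbf Q$-divisor $L$ is the closed convex hull of the vectors $\nu(\sigma)/N$, where $NL$ is integral and $0\neq\sigma\in H^0(P,NL)$. The following is a case of Theorem A of \cite{LM}.

\begin{Proposition}\label{okounkov}
If $L$ is nef and $L^e>0$ then $\vol\Delta(L)=L^e/e!$.
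\end{Proposition}

\noindent For $y\in\bR_+^c$ put $|y|=y_1+\dots+y_c$. We give the simplex $\Sigma=\{y\in\bR_+^c:|y|=1\}$ the measure $dy_1\cdots dy_{c-1}$ (a unit mass if $c=1$). If $\psi\geq0$ is homogeneous of degree $k$, then
\begin{equation}\label{radial}
\int_{\bR_+^c}\psi(y)\exp(-|y|)\,dy=(c+k-1)!\int_\Sigma\psi .
\end{equation}

\begin{Lemma}\label{moments}
Let $\varphi:\bR_+^c\to\bR_+$ be concave and homogeneous of degree one. Assume that $\varphi(y)\leq\sum r_iy_i$, where $r_1\geq\dots\geq r_c$. Put $I_k=\int_{\bR_+^c}\varphi^k\exp(-|y|)\,dy$, with $\varphi^0=1$. Then for every integer $p\geq1$
$$I_p\leq\bigl(r_1+\dots+r_c+(p-1)r_1\bigr)\,I_{p-1}.$$
\end{Lemma}

\begin{proof}
We have $\varphi(y+y')\geq\varphi(y)+\varphi(y')\geq\varphi(y)$, so $\psi=\varphi^{p-1}$ is nondecreasing in each variable. Put $J_i=\int y_i\psi\exp(-|y|)\,dy$. Since $\int_0^\infty(y_i-1)\exp(-y_i)\,dy_i=0$, we get
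$$J_i-I_{p-1}=\int(y_i-1)\bigl(\psi-\psi|_{y_i=1}\bigr)\exp(-|y|)\,dy\geq0 .$$
Formula (\ref{radial}) gives $\sum J_i=(c+p-1)I_{p-1}$. Therefore
$$I_p\leq\sum r_iJ_i=\sum r_iI_{p-1}+\sum r_i(J_i-I_{p-1})\leq\Bigl(\sum r_i+(p-1)r_1\Bigr)I_{p-1},$$
as required.
\end{proof}

\section{Growth of the polar multiplicities}

\noindent We say that an irreducible cone $X$ of codimension $c$ is {\em generically defined in degree} $d$ if there are $c$ forms of degree $d$ which vanish on $X$ and have independent differentials at some point of $X$. This is so whenever the ideal of $X$ is generated in degrees at most $d$, since generators of lower degree can be multiplied by powers of a general linear form.

\begin{Theorem}\label{main}
Let $X\subsetneq\bC^n$ be an irreducible cone of dimension $p+1$, generically defined in degree $d$. Then its polar multiplicities satisfy
$$(k+1)\,m_{k+1}\leq\Bigl(\frac{m_1}{m_0}+k(d-1)\Bigr)\,m_k\qquad\mbox{for }0\leq k<p .$$
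\end{Theorem}

\noindent We deduce it from a statement on vector bundles, which is proved in Section~\ref{proof}.

\begin{Theorem}\label{bundle}
Let $Y$ be a smooth connected projective variety of dimension $p\geq1$. Let $A$ be a globally generated line bundle with $\delta=A^p>0$, and let $E$ be a globally generated bundle of rank $c\geq1$. Let
$$Y=Y_0\supset Y_1\supset\dots\supset Y_{p-1}=C$$
be smooth connected subvarieties such that $Y_i$ is the divisor of a section of $A$ on $Y_{i-1}$. Put $a=\deg(E|_C)/\delta$ and $r=\mu_{\max}(E|_C)/\delta$. Then
$$(k+1)\,s_{k+1}(E)\cdot A^{p-k-1}\leq(a+kr)\,s_k(E)\cdot A^{p-k}\qquad\mbox{for }0\leq k<p .$$
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $Y$ and $E$ as in (\ref{nash}) and let $A=\cO_Y(h)$. The differentials of the $c$ given forms define a morphism $\cO_Y^n\to(A^{\otimes(d-1)})^{\oplus c}$ which vanishes on $T$. The induced morphism $E\to(A^{\otimes(d-1)})^{\oplus c}$ is an isomorphism on a dense open set $U$.

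By Bertini's theorems, general hyperplanes cut out a chain of smooth connected subvarieties $Y_i$ such that the curve $C$ meets $U$. Then $E|_C$ is a subsheaf of a semistable bundle of slope $(d-1)\delta$, so $r\leq d-1$. By (\ref{piene}) we have $a=m_1/m_0$, and Theorem~\ref{bundle} gives the result.
\end{proof}

\begin{Example}\label{ci}
Let $Z$ be a smooth complete intersection of $b$ hypersurfaces of degree $d$ and $c-b$ hyperplanes. Then $E=\cO(d-1)^b\oplus\cO^{c-b}$ and $m_k=d^b\binom{b+k-1}{k}(d-1)^k$. All the inequalities of Theorem~\ref{main} are equalities.
\end{Example}

\noindent Multiplying the inequalities we obtain

\begin{Corollary}\label{absolute}
In the situation of Theorem~\ref{main}, with $a=m_1/m_0$,
$$m_k\leq\frac{m_0}{k!}\prod_{i=0}^{k-1}\bigl(a+i(d-1)\bigr).$$
\end{Corollary}

\noindent The codimension does not appear in this bound. Here is a topological consequence, which applies in particular to Fano and Calabi--Yau manifolds.

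\begin{Corollary}
Let $Z\subsetneq\bP^{n-1}$ be a smooth connected variety of dimension $p\geq1$, whose cone is generically defined in degree $2$. If $K_Z\cdot h^{p-1}\leq0$, then the sum of the Betti numbers of $Z$ is at most $\binom{2p+2}{p}\deg Z<4^{p+1}\deg Z$.
\end{Corollary}

\begin{proof}
We have $c_1(E)=K_Z+(p+1)h$. Hence $a\leq p+1$ and $m_k\leq\binom{p+k}{k}m_0$. Take a flag of general linear sections $Z_j$ of dimension $j$, and put $U_j=Z_j\setminus Z_{j-1}$. The set $U_0$ has $m_0$ points. By the theory of Lefschetz pencils, $U_j$ is obtained up to homotopy from $U_{j-1}$ by attaching $m_j$ cells. So the total Betti number of $U_j$ is at most $m_0+\dots+m_j\leq\binom{p+1+j}{j}m_0$. By Poincar\'e duality the same bound holds with compact supports. It remains to sum over $0\leq j\leq p$.
\end{proof}

\noindent Log-concavity alone gives here a bound of the order of $(p+1)^p\deg Z$.

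\begin{Corollary}\label{semistable}
Let $E$ be a globally generated bundle of rank $c$ on a smooth connected projective variety of dimension $p$. If $E$ is slope semistable with respect to an ample line bundle $A$, then for $0\leq k<p$
$$(k+1)\,s_{k+1}(E)\cdot A^{p-k-1}\leq\frac{c+k}{c}\cdot\frac{c_1(E)\cdot A^{p-1}}{A^p}\;s_k(E)\cdot A^{p-k}.$$
\end{Corollary}

\begin{proof}
The inequality does not change if we replace $A$ by a power. By Flenner's restriction theorem (Theorem 7.1.1 of \cite{HL}) we may then assume that $E|_C$ is semistable, so that $r=a/c$.
\end{proof}

\begin{Remark}
If $k=1$ and $c_1(E)$ is proportional to $A$, then Corollary~\ref{semistable} reads $(2c\,c_2(E)-(c-1)c_1(E)^2)\cdot A^{p-2}\geq0$, which is Bogomolov's inequality. If $c=1$ it is a Khovanskii--Teissier inequality.
\end{Remark}

\section{Proof of Theorem \ref{bundle}}\label{proof}

\noindent Replacing $Y$ by $Y_{p-k-1}$ changes neither $C$ nor $\delta$. So it is enough to prove
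\begin{equation}\label{goal}
p\,s_p(E)\leq\bigl(a+(p-1)r\bigr)\,s_{p-1}(E)\cdot A .
\end{equation}
The right-hand side is nonnegative because $E$ and $A$ are globally generated. Hence we may assume that $s_p(E)>0$. The variety $P=\bP(E)$ has dimension $e=p+c-1$, and $\zeta$ is nef with $\zeta^e=s_p(E)>0$.

\medskip
\noindent Fix $x\in C$ and an adapted basis $e_1,\dots,e_c$ of $E_x$ for the bundle $E|_C$. Put $r_i=\mu_i/\delta$, so that $r_1=r$ and $\sum r_i=a$. The $e_i$ are homogeneous coordinates on $\pi^{-1}(x)$. On $P$ we take the flag
$$P\supset\pi^{-1}(Y_1)\supset\dots\supset\pi^{-1}(C)\supset\pi^{-1}(x)\supset\{e_1=0\}\supset\dots\supset\{e_1=\dots=e_{c-1}=0\}.$$
For a non-zero $\sigma\in H^0(P,N\zeta)=H^0(Y,\Sym^NE)$ write
$$\nu(\sigma)=(b_1,\dots,b_p,y_1,\dots,y_{c-1}),\qquad y_c=N-y_1-\dots-y_{c-1}.$$
In this way $\Delta(\zeta)$ becomes a convex subset of $\bR_+^p\times\Sigma$. For $y\in\Sigma$ let $K_y\subset\bR^p_+$ be its fibre over $y$.

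\begin{Lemma}\label{fibres}
For every $y\in\Sigma$ the set $K_y$ contains the origin, and every $b\in K_y$ satisfies
\begin{equation}\label{simplex}
b_1+\dots+b_{p-1}+\frac{b_p}{\delta}\leq\sum r_iy_i .
\end{equation}
\end{Lemma}

\begin{proof}
A global section of $E$ with value $e_i$ at $x$ has $b=0$, and its vector $y$ is the $i$-th vertex of $\Sigma$. The first statement follows by convexity.

Now take a section $\sigma$ of $\Sym^NE$ with vector $(b,y)$, and put
$$L=A^{\otimes(b_1+\dots+b_{p-1})}|_C\otimes\cO_C(b_px).$$
The first $p$ divisions in the definition of $\nu$ produce a morphism $L\to\Sym^NE|_C$ which does not vanish at $x$. Its value at $x$ is a form in which the monomial $e_1^{y_1}\cdots e_c^{y_c}$ occurs. By Property~\ref{HN},
$$\delta(b_1+\dots+b_{p-1})+b_p=\deg L\leq\sum\mu_iy_i .$$
This inequality is linear and homogeneous, so it holds on all of $\Delta(\zeta)$.
\end{proof}

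\noindent Define $\varphi(y)=(p!\,\vol K_y/\delta)^{1/p}$ for $y\in\Sigma$. All the fibres are non-empty, so $\varphi$ is concave on the whole simplex by the Brunn--Minkowski inequality. The subset of $\bR^p_+$ defined by (\ref{simplex}) has volume $\delta(\sum r_iy_i)^p/p!$, whence $\varphi(y)\leq\sum r_iy_i$. Therefore the homogeneous extension of $\varphi$ to $\bR_+^c$ satisfies the assumptions of Lemma~\ref{moments}. Let $I_k$ be the integrals defined there.

\begin{Lemma}\label{integrals}
We have $p!\,s_p(E)=\delta I_p$ and $(p-1)!\,s_{p-1}(E)\cdot A\geq\delta I_{p-1}$.
\end{Lemma}

\begin{proof}
Let $\Delta(A)\subset\bR^p$ be the Okounkov body of $A$ for the flag $Y_0\supset\dots\supset C\supset\{x\}$. Its volume is $\delta/p!$. The pull-back to $P$ of a section $\tau$ of a power of $A$ has vector $(\nu(\tau),0)$. Since $\nu$ is additive, for rational $\varepsilon\geq0$ we get
$$\Delta(\zeta+\varepsilon\pi^*A)\supset\Delta(\zeta)+\varepsilon\bigl(\Delta(A)\times\{0\}\bigr)\quad\mbox{in }\bR^p\times\bR^{c-1}.$$
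The fibre of the right-hand side over $y$ is $K_y+\varepsilon\Delta(A)$. By the Brunn--Minkowski inequality its volume is at least $\delta(\varphi(y)+\varepsilon)^p/p!$. Thus Proposition~\ref{okounkov} gives
$$\frac{(\zeta+\varepsilon\pi^*A)^e}{e!}\geq\frac{\delta}{p!}\int_\Sigma(\varphi+\varepsilon)^p ,$$
with equality for $\varepsilon=0$. Both sides are polynomials in $\varepsilon$. Comparing the constant terms and the linear terms we obtain
$$\frac{s_p(E)}{e!}=\frac{\delta}{p!}\int_\Sigma\varphi^p,\qquad
\frac{s_{p-1}(E)\cdot A}{(e-1)!}\geq\frac{\delta}{(p-1)!}\int_\Sigma\varphi^{p-1}.$$
The lemma now follows from (\ref{radial}), because $e=c+p-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundle}]
By Lemmas~\ref{integrals} and~\ref{moments},
$$p!\,s_p(E)=\delta I_p\leq\bigl(a+(p-1)r\bigr)\delta I_{p-1}\leq\bigl(a+(p-1)r\bigr)(p-1)!\,s_{p-1}(E)\cdot A .$$
This is (\ref{goal}).
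\end{proof}

\section{Relation with Teissier's bound for the Arnold exponent}

\noindent Let $f$ have an isolated singularity at $0\in\bC^n$. Denote by $\alpha(f)$ its {\em Arnold exponent}, also called the minimal exponent, normalized so that it equals $n/2$ for a Morse point. Let $H_j$ be a general $j$-plane, $\mu^{(j)}$ the Milnor number of $f|_{H_j}$, and $\mu^{(0)}=1$.

\medskip
\noindent The diagram $\Nj(\ell,f|_{H_j})$ has length $\mu^{(j)}+\mu^{(j-1)}$ and height $\mu^{(j-1)}$ (see \cite{Teissier3}). We call the quotient of these numbers its {\em mean inclination}. It does not exceed the biggest inclination $\iota_j$ of the diagram. The theorem of \cite{DM} gives $\alpha(f)\geq\sum_j1/\iota_j$. With mean inclinations one gets the stronger inequality
\begin{equation}\label{mean}
\alpha(f)\geq\sum_{j=1}^n\frac{\mu^{(j-1)}}{\mu^{(j)}+\mu^{(j-1)}},
\end{equation}
which is modelled on the bound of Demailly and Pham \cite{DP} for log canonical thresholds of ideals.

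\begin{Theorem}\label{arnold}
Let $n\geq3$, $3\leq d<D$, and let $f=f_d+f_D+f_{D+1}+\cdots$ be a polynomial, written as a sum of forms. Assume that the partial derivatives of $f_d$ define a non-empty smooth subscheme $Z\subset\bP^{n-1}$ of pure codimension $c$, and that $f_D=0$ is transverse to $Z$. Put $\lambda=cd/2$. Then $f$ has an isolated singularity,
\begin{equation}\label{milnor}
\mu^{(j)}\geq(d-1)^{\min(j,\lambda)}(D-1)^{\max(j-\lambda,0)}\qquad\mbox{for }1\leq j\leq n,
\end{equation}
and inequality (\ref{mean}) holds.
\end{Theorem}

\noindent Put $t=d-1$. Let $B$ be the blow-up of $\bP^{n-1}$ along $Z$, with exceptional divisor $G$. The class $\eta=th-G$ is generated by the partial derivatives of $f_d$. Put
$$q_j=t^{-j}\,\eta^j\cdot h^{n-1-j}\quad(0\leq j<n),\qquad q_n=0,\qquad w_j=q_{j-1}-q_j\quad(1\leq j\leq n).$$
The numbers $w_j$ are nonnegative and their sum is $1$. Theorem~\ref{main} enters through the following lemma.

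\begin{Lemma}\label{average}
We have $\sum_{j=1}^njw_j\leq\lambda$.
\end{Lemma}

\begin{proof}
This is clear if $n\leq\lambda$. Assume that $n>\lambda$. Since $n\geq3$ and $d\geq3$, this forces $c\leq n-2$.

The normal bundle of $Z$ is $N=E(1)$, with $E$ as in (\ref{nash}). The partial derivatives give a surjection $\cO_Z^n\to N^*(t)$. It vanishes on $T$ because the Hessian matrix is symmetric. Hence $E\cong N^*(t)=E^*(t-1)$, and $m_1/m_0=c(t-1)/2$ on every component of $Z$. Moreover $G=\bP(E)$ and $\eta|_G=\zeta$. For $j<n$ we get
$$t^jw_j=G\cdot\eta^{j-1}\cdot h^{n-1-j}=m_{j-c},$$
where the polar multiplicities are summed over the components and vanish for $j<c$. The cone over each component is generically defined in degree $t$. So Theorem~\ref{main} gives
\begin{equation}\label{recursion}
t(j+1-c)\,w_{j+1}\leq(t-1)(j-c/2)\,w_j\qquad\mbox{for }c\leq j\leq n-2 .
\end{equation}
Add these inequalities and use the identity $t(j-c)-(t-1)(j-c/2)=j-\lambda$. The result is
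$$\sum_{j<n}(j-\lambda)w_j\leq-(t-1)(n-1-c/2)\,w_{n-1}.$$
Since $w_n=q_{n-1}$, it remains to prove that
\begin{equation}\label{tail}
(n-\lambda)\,q_{n-1}\leq(t-1)(n-1-c/2)\,w_{n-1}.
\end{equation}
We may assume that $q_{n-1}>0$. By the Khovanskii--Teissier inequalities the quotients $q_j/q_{j-1}$, $1\leq j<n$, do not increase. As $w_c>0$, it follows that $w_{n-2}>0$. It also follows that $q_{n-1}w_{n-2}\leq q_{n-2}w_{n-1}$. Together with (\ref{recursion}) for $j=n-2$, this yields
$$t(n-1-c)\,q_{n-1}\leq(t-1)(n-2-c/2)(q_{n-1}+w_{n-1}).$$
In other words $(n-\lambda+t-2)\,q_{n-1}\leq(t-1)(n-2-c/2)\,w_{n-1}$. This implies (\ref{tail}), because $t\geq2$.
\end{proof}

\begin{Lemma}\label{resolution}
The singularity of $f$ is isolated, and $\alpha(f)\geq\min\bigl(\frac nd,\ \frac{\lambda}{d}+\frac{n-\lambda}{D}\bigr)$.
\end{Lemma}

\begin{proof}
To an exceptional divisor we attach the pair $(N,\nu)$, where $N$ is the order of $f$ along it and $\nu-1$ is the order of the jacobian determinant. Suppose that a log resolution of a reduced hypersurface is an isomorphism outside the hypersurface and has smooth strict transform. Then the minimal exponent is at least the minimum of $\nu/N$ over the exceptional divisors (Corollary D of \cite{MP}). We construct such a resolution with all centres over the origin, which also shows that the singularity is isolated.

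Put $\kappa=D-d$ and blow up the origin. We get a divisor $G_0$ with pair $(d,n)$. Outside $Z\subset G_0$ the strict transform is smooth and transverse to $G_0$. Near a point of $Z$, the Morse lemma with parameters gives coordinates $(x,y,z)$, $y\in\bC^c$, in which
$$f=x^d\bigl(Q(y)+x^\kappa u\bigr),$$
where $Q$ is a nondegenerate quadratic form. By the transversality assumption, $u|_{x=y=0}$ has non-zero differential wherever it vanishes.

Blow up $x=y=0$, which is the intersection of the last divisor with the strict transform of the cone over $Z$. Repeat this $\lfloor\kappa/2\rfloor$ times in all. The $i$-th divisor $G_i$ has pair $(d+2i,n+ci)$. In the chart of $x$ we have $f=x^{d+2i}(Q(y)+x^{\kappa-2i}u)$. Outside that chart the crossings are normal, since the projective quadric $Q=0$ is smooth. If $\kappa$ is even we have reached a log resolution.

If $\kappa=2i+1$, blow up $x=y=0$ once more. The new divisor $G'$ has pair $(D,n+c(i+1))$. Then blow up $G_i\cap G'$, which gives the pair $(2D,2n+c\kappa)$. Write $Q_1=Q(1,y_2,\dots,y_c)$. Up to renumbering the $y$'s, the strict transform now has equation $xQ+u=0$, $vQ_1+u=0$ or $Q_1+vu=0$, where $v$ is a local equation of $G'$ in the second case and of $G_i$ in the third. The third chart is needed only along $v=0$. The smoothness of $Q_1=0$ and the property of $u$ give normal crossings in all cases.

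The quotient $(n+ci)/(d+2i)$ is monotone for $0\leq i\leq\kappa/2$. Hence every $\nu/N$ is at least the smaller of $n/d$ and $(n+c\kappa/2)/D=\lambda/d+(n-\lambda)/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arnold}]
Put $R=(D-1)/t$. Let $I$ be the jacobian ideal of $f_d$ and $\mathfrak m$ the maximal ideal. The jacobian ideal of $f|_{H_j}$ is contained in the restriction $\mathfrak b$ of $I+\mathfrak m^{D-1}$ to $H_j$. So $\mu^{(j)}$ is at least the multiplicity $e(\mathfrak b)$.

The ideal $\mathfrak b^N$ has no non-zero forms of degree less than $tN$. For $tN\leq M\leq(D-1)N$, its forms of degree $M$ belong to the restriction of $I^l$, where
$$l=\Bigl\lceil\frac{(D-1)N-M}{D-d}\Bigr\rceil .$$
They are sections of the nef class $L=l\eta+(M-tl)h$ on the preimage of $\bP^{j-1}$ in $B$. By Fujita's vanishing theorem (Theorem 1.4.35 of \cite{Lazarsfeld}) and Riemann--Roch, the dimension of their space is at most $L^{j-1}\cdot h^{n-j}/(j-1)!+O(N^{j-2})$, uniformly in $M$. Summing over $M$ and letting $N\to\infty$ we get
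\begin{eqnarray*}
e(\mathfrak b)&\geq&(D-1)^j-j(D-d)\int_0^1\bigl(s\eta+(1-s)(D-1)h\bigr)^{j-1}\cdot h^{n-j}\,ds\\
&=&t^j\Bigl(R^j-(R-1)\sum_{i=0}^{j-1}q_iR^{j-1-i}\Bigr)\;=\;t^j\sum_{i=1}^nw_iR^{\max(j-i,0)} .
\end{eqnarray*}
The function $i\mapsto R^{\max(j-i,0)}$ is convex and nonincreasing. Jensen's inequality and Lemma~\ref{average} give (\ref{milnor}).

We finish with a convexity argument like that of \cite{DP}. Put
$$x_j=\log\frac{\mu^{(j)}}{\mu^{(j-1)}},\qquad x_j'=(1-\epsilon_j)\log(d-1)+\epsilon_j\log(D-1),$$
where $\epsilon_j=\max(j-\lambda,0)-\max(j-1-\lambda,0)\in[0,1]$. By Teissier's inequalities \cite{Teissier1} we have $0\leq x_1\leq\dots\leq x_n$. By (\ref{milnor}) all the partial sums of the $x_j-x_j'$ are nonnegative.

The function $g(x)=1/(1+\exp x)$ is convex and decreasing for $x\geq0$. So the numbers $-g'(x_j)$ are positive and do not increase, and summation by parts gives
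$$\sum_j\bigl(g(x_j')-g(x_j)\bigr)\geq\sum_j-g'(x_j)(x_j-x_j')\geq0 .$$
Using convexity again,
$$\sum_jg(x_j)\leq\sum_j\Bigl(\frac{1-\epsilon_j}{d}+\frac{\epsilon_j}{D}\Bigr)=\min\Bigl(\frac nd,\ \frac{\lambda}{d}+\frac{n-\lambda}{D}\Bigr).$$
The left-hand side is the sum in (\ref{mean}), and Lemma~\ref{resolution} completes the proof.
\end{proof}

\begin{Example}
Let $f_3$ be the determinant of a symmetric $3\times3$ matrix. Then $n=6$, $c=3$, $Z$ is the Veronese surface and $(m_0,m_1,m_2)=(4,6,3)$. We get $(w_3,w_4,w_5,w_6)=(\frac12,\frac38,\frac3{32},\frac1{32})$ and $\sum jw_j=\frac{117}{32}\leq\frac92$. Theorem~\ref{arnold} also applies to the general $3\times3$ determinant, the $6\times6$ Pfaffian and the Cartan cubic. For the last one $n=27$ and $c=10$, so $\mu^{(27)}\geq2^{15}(D-1)^{12}$.
\end{Example}

\begin{Remark}
The constant $\lambda$ in Lemma~\ref{average} is optimal for even $c$. Take $f_d=\ell_1g_1+\dots+\ell_bg_b$, with general linear forms $\ell_i$ and general forms $g_i$ of degree $t$. Then $c=2b$, and Example~\ref{ci} gives $w_{c+k}=\binom{b+k-1}{k}(t-1)^kt^{-b-k}$ for $c+k<n$. Hence $\sum jw_j$ tends to $bd=\lambda$ as $n\to\infty$. We do not know whether (\ref{mean}) holds for every isolated singularity.
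\end{Remark}

\begin{thebibliography}{9999999}

\bibitem[Bo]{Bogomolov} F.A. Bogomolov, {\em Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979), 499-555.

\bibitem[Ch]{Chen} H. Chen, {\em Computing the volume function on a projective bundle over a curve}, RIMS K\^oky\^uroku 1745 (2011), 169-182.

\bibitem[D-P]{DP} J.-P. Demailly and H.H. Pham, {\em A sharp lower bound for the log canonical threshold}, Acta Math. 212 (2014), 1-9.

\bibitem[D-M]{DM} B. Dirks and M. Musta\c{t}\u{a}, {\em Minimal exponents of hyperplane sections: a conjecture of Teissier}, J. Eur. Math. Soc. 25 (2023), 4813-4840.

\bibitem[GB-G]{GBG} E.R. Garc\'{\i}a Barroso and J. Gwo\'zdziewicz, {\em On the approximate jacobian Newton diagrams of an irreducible plane curve}, J. Math. Soc. Japan 65 (2013), 169-182.

\bibitem[Hu]{Huh} J. Huh, {\em Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. 25 (2012), 907-927.

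\bibitem[H-L]{HL} D. Huybrechts and M. Lehn, {\em The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[J-L]{JL} C. Jiang and Z. Li, {\em Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies}, Math. Z. 305 (2023).

\bibitem[La]{Lazarsfeld} R. Lazarsfeld, {\em Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[L-M]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, {\em Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783-835.

\bibitem[L-T]{LT} L\^e D.T. and B. Teissier, {\em Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres}, Ann. of Math. 114 (1981), 457-491.

\bibitem[Me]{Merle} M. Merle, {\em Invariants polaires des courbes planes}, Invent. Math. 41 (1977), 103-111.

\bibitem[M-P]{MP} M. Musta\c{t}\u{a} and M. Popa, {\em Hodge ideals for $\mathbf Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020), e19.

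\bibitem[Pi]{Piene} R. Piene, {\em Polar classes of singular varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 11 (1978), 247-276.

\bibitem[Te1]{Teissier1} B. Teissier, {\em Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es}, Ann. of Math. 106 (1977), 38-44.

\bibitem[Te2]{Teissier3} B. Teissier, {\em Jacobian Newton polyhedra and equisingularity}, Kyoto Singularities Symposium, RIMS, 1978, arXiv:1203.5595.

\bibitem[Za]{Zak} F.L. Zak, {\em Castelnuovo bounds for higher-dimensional varieties}, Compos. Math. 148 (2012), 1085-1132.

\end{thebibliography}
\end{document}
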